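\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\sO}{\mathcal O}
\newcommand{\sG}{\mathcal G}
\newcommand{\sP}{\mathcal P}
\newcommand{\sA}{\mathcal A}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ima}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Ulrich Sheaves on Surfaces of General Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a complex projective surface of general type, with arbitrary singularities, carries an Ulrich sheaf as soon as its degree exceeds $16K^2$, where $K$ is the canonical class of its minimal model. If $K^2\geq 5$ the bound is $4K^2$, and if $|K|$ is base point free it is $K^2$. Thus the counterexamples to the Ulrich existence problem in a given birational class have bounded degree.

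The proof extends Faltings' cohomological criterion for semistability from curves to Bridgeland stability on surfaces, in an explicit range.
\end{abstract}

\section{Introduction}

Which surfaces $X\subset\PP^N$ carry an Ulrich sheaf, that is, a nonzero coherent sheaf whose direct image under a finite linear projection to $\PP^2$ is a trivial bundle? Eisenbud, Schreyer and Weyman \cite{ESW} asked whether every projective variety has one. Anghel \cite{An1} has recently shown that some smooth complex surfaces of general type do not. Bogomolov's inequality forces a polarized surface $(X,H)$ with an Ulrich bundle to satisfy
$$
H^2\ \geq\ K_X^2-8\chi(\sO_X),
$$
as Beauville had observed for Picard number one, and this inequality can fail.

In this paper we prove that an inequality of the same shape is sufficient. It involves only the degree and a birational invariant. The surface need not be smooth or minimal, and the polarization may be special, or arbitrarily close to the boundary of the nef cone.

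The closest earlier result is the theorem of Coskun and Huizenga \cite{CH} that a smooth surface with an ample class $H$ has Ulrich bundles of rank two for $mH$ when $m\gg0$. For a given polarization on a surface of general type, existence was known for complete intersections \cite{HUB} and under various additional hypotheses, as in Casnati's work \cite{Cas} on regular surfaces with nonspecial polarizations. In positive characteristic every smooth polarized surface has an Ulrich bundle, by a theorem of Pine \cite{Pine}.

An Ulrich bundle is, up to a twist, a bundle whose tensor products with $\sO$ and $\sO(-H)$ have no cohomology. On a curve, Faltings \cite{Fa} proved that every semistable bundle becomes acyclic after tensoring with a suitable nonzero bundle. We will prove the corresponding statement for Bridgeland semistable complexes on a surface, and apply it to $\sO\oplus\sO(-H)[1]$. Relations of this kind between stability and generic cohomology were found on $\PP^2$ by Coskun, Huizenga and Woolf \cite{CHW}, and on abelian surfaces by Lahoz and Rojas \cite{LR}.

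\subsection{Pure Classes of Bundles}

We work over $\CC$. Let $Y$ be a smooth connected projective surface with canonical class $K$. Objects are bounded complexes of coherent sheaves, and their duals and tensor products are derived. For a rational divisor class $\beta$ and a rational number $\delta>0$ we set
$$
\ch^\beta=e^{\beta}\ch,\qquad \phi=\phi_{\beta,\delta}=\ch_2^\beta-\delta\rk .
$$
(The sign of $\beta$ is opposite to the usual one.) For each ample class $\omega$ there is a Bridgeland stability condition with central charge
$$
Z=-\phi+i\,\omega\cdot\ch_1^\beta .
$$
We write $\sP(I)$, or $\sP_{\beta,\delta}(I)$, for the objects whose Harder--Narasimhan factors have phases in $I$. A semistable object $N$ of phase $p$ has $\phi(N)=|Z(N)|\sin\pi(p-\half)$.

A nonzero vector bundle $G$ has \emph{type} $(\beta,\delta)$ if $\chi(G\otimes T)=\rk G\cdot\phi(T)$ for all $T$. In that case $c_1(G)/\rk G\equiv\beta+K/2$. A nonempty class $\sG$ of bundles of one type, closed under direct sums, is \emph{irreducible} if, given finitely many members $G_j$, there is a family of members of $\sG$ over an irreducible quasi-projective variety that contains a multiple $G_j^{\oplus a_j}$ of each. We call an irreducible class \emph{pure} if for every $T$ in $\sP(\leq\half)$ or in $\sP(\geq\frac32)$ there is a $G\in\sG$ with $H^0(G\otimes T)=0$.

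Applying the definition to the shifts of $T$ and using semicontinuity, we see that a pure class contains, for each $T\in\sP(\half)$, a bundle $G$ such that $G\otimes T$ has no cohomology at all.

\subsection{Existence Theorems}

Here is our main result.

\begin{theorem}\label{ulrich}
Let $X\subset\PP^N$ be an integral surface that is birational to a smooth minimal surface $S$ of general type. If $|mK_S|$ is base point free, with $m\geq1$, and
$$
\deg X>m^2K_S^2,
$$
then $X$ carries an Ulrich sheaf. In particular this holds if $\deg X>16K_S^2$, or if $K_S^2\geq5$ and $\deg X>4K_S^2$.
\end{theorem}

It is a consequence of the following theorem, which applies to every smooth surface.

\begin{theorem}\label{pure}
Let $C\subset Y$ be a smooth connected curve of positive genus with $C^2>0$. If
$$
8\delta>\frac{\max\{C^2,\ K\cdot C\}^2}{C^2},
$$
then for every $\beta$ there is a pure class of type $(\beta,\delta)$ on $Y$.
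\end{theorem}

\begin{example}
A smooth compact ball quotient has $K^2=9\chi(\sO)\geq9$. A very ample class $H$ on it has no Ulrich bundle if $H^2<K^2/9$, by the inequality above, and has one if $H^2>4K^2$.
\end{example}

\begin{example}
Every surface $X\subset\PP^N$ birational to a smooth quintic carries an Ulrich sheaf. If $\deg X>5$, this is Theorem~\ref{ulrich} with $m=1$. If $\deg X\leq5$, then $X$ is a hypersurface in its span, since otherwise its sectional genus would be at most $2$ and $X$ would be ruled. So \cite{HUB} applies.
\end{example}

The main step, in \S~\ref{sec:extensions}, shows that general extensions of two approximately pure classes form a pure class, with a smaller value of $\delta$. In \S~\ref{sec:large} we obtain approximately pure classes for very large $\delta$ from an abelian surface. In \S~\ref{sec:proof} we repeat the extension step to bring $\delta$ down. Theorem~\ref{ulrich} and further applications are proved in \S~\ref{sec:ulrich}.

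\section{Bridgeland Stability on Surfaces}\label{sec:stability}

The heart $\sP(0,1]$ consists of the complexes $E$ with cohomology in degrees $-1$ and $0$ such that $\omega\cdot\ch_1^\beta$ is positive on all quotients of $\mathcal H^0(E)$ of positive rank, while $\mathcal H^{-1}(E)$ is torsion free and $\omega\cdot\ch_1^\beta\leq0$ on all its subsheaves. The \emph{mass} $|E|$ is the sum of the numbers $|Z(N)|$ over the Harder--Narasimhan factors $N$ of $E$. We use the following standard facts; see \cite{Br2}, \cite{AB} and \cite[\S~6]{MS}.

\begin{enumerate}
\item[(S1)] The stability condition is defined for all real $\beta$, $\delta>0$ and ample $\omega$, and varies continuously with them. (The references normalize $\omega^2=2\delta$. Changing the length of $\omega$ only rescales $\Ima Z$.) Twisting by a line bundle translates $\beta$.
\item[(S2)] There is a constant $c_\omega$, depending only on $\omega$, such that semistable objects satisfy
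$$
(\omega\cdot\ch_1^\beta)^2\geq2\omega^2\rk\cdot\ch_2^\beta,\qquad
(\ch_1^\beta)^2+c_\omega(\omega\cdot\ch_1^\beta)^2\geq2\rk\cdot\ch_2^\beta .
$$
\item[(S3)] Semistable objects of bounded mass and bounded phase have finitely many numerical classes and form a bounded family (Toda \cite{Toda}; see \cite[\S~6]{MS}).
\item[(S4)] The dual of an object of $\sP_{\beta,\delta}(p)$ lies in $\sP_{-\beta,\delta}(-p)$ \cite{Ma}. For integral $p$ this holds because the stable objects are shifts of points and of slope stable bundles.
\end{enumerate}

By (S4) and Serre duality, $G\mapsto G^\vee(K)$ takes a pure class of type $(\beta,\delta)$ to one of type $(-\beta,\delta)$.

The first lemma is a form of the familiar description of walls as semicircles.

\begin{lemma}\label{semicircle}
\begin{enumerate}
\item[(a)] The category $\sP(>\half)$ does not depend on $\omega$.
\item[(b)] If $\eta=\tan(\pi s)\,\omega$ with $|s|<\half$, then
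$$
\phi+\eta\cdot\ch_1^\beta=\phi_{\beta+\eta,\,\delta+\eta^2/2},\qquad
\sP(>\half-s)=\sP_{\beta+\eta,\,\delta+\eta^2/2}(>\half).
$$
\item[(c)] Let $D$ be nef and set $\alpha=\sqrt{2\delta D^2}$. If $E\in\sP(>\half)$, then every quotient of $\mathcal H^0(E)$ satisfies $D\cdot\ch_1^\beta\geq\alpha\rk$. If $E\in\sP(\leq\half)$, then $E$ has no cohomology in degrees $<-1$, the sheaf $\mathcal H^{-1}(E)$ is torsion free, and all its subsheaves satisfy $D\cdot\ch_1^\beta\leq-\alpha\rk$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the slicings $\sP,\sP'$ of two stability conditions are at distance less than $\frac14$, and that $\Ima Z'$ is a positive multiple of $\Ima Z$. Given $E\in\sP(>0)$, form the triangle $R\to E\to Q$ with $R\in\sP'(>0)$ and $Q\in\sP'(\leq0)$. Then $Q$ lies in both $\sP'(-\frac14,0]$ and $\sP(0,\frac14)$, and the sign of $\Ima Z(Q)$ shows that $Q=0$. By symmetry, $\sP(>0)=\sP'(>0)$. It follows that $\sP_t(>p_t)$ is constant along any continuous path on which $\Ima(e^{-i\pi p_t}Z_t)$ is constant up to a positive factor.

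Varying $\omega$ gives (a). The first formula of (b) is immediate. For the second, use the path
$$
\beta_t=\beta+t\eta,\qquad \delta_t=\delta+\half(1-(1-t)^2)\eta^2,\qquad \tan\pi(\half-p_t)=(1-t)\tan\pi s .
$$

In (c) we may assume, by (a) and continuity, that $D=\omega$. If $x^2\omega^2<2\delta$, then (b) gives $\sP(>\half)=\sP_{\beta-x\omega,\,\delta-x^2\omega^2/2}(>p)$ for some $0<p<1$. Now use the description of the heart for $\beta-x\omega$, and let $x\omega^2$ tend to $\alpha$ or to $-\alpha$.
\end{proof}

We need two examples of semistable objects.

\begin{lemma}\label{examples}
A sheaf $T$ lies in $\sP(\half)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $T=\sO_Y$, the class $\beta$ is nef and big, and $\delta=\beta^2/2$;
\item[(b)] $T$ is a semistable bundle on a smooth connected curve $C$ with $0<C^2<8\delta$, and $\phi(T)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
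In both cases $T$ is in the heart and $\phi(T)=0$. Let $W\to T$ be the part of $T$ with phases $>\half$. It suffices to show that $\phi(W)\leq0$, since this forces $W=0$. The object $W$ is a sheaf, and the kernel of the map of sheaves $W\to T$ is $R=\mathcal H^{-1}(T/W)$. Thus Lemma~\ref{semicircle}(c) applies to $W$ and to $R$.

In case (a) take $D=\beta$, so that $\alpha=\beta^2$. The image of $W$ in $\sO_Y$ satisfies $\beta\cdot\ch_1^\beta\leq\alpha\rk$. Adding the inequality for $R$ and comparing with that for $W$, we find that $R=0$. If $W\neq0$, we also find that $W=I_\Gamma(-E)$ with $\Gamma$ finite and $\beta\cdot E=0$. Then $\phi(W)=E^2/2-\deg\Gamma\leq0$ by the Hodge index theorem.

In case (b) take $D=C$. Multiplication by the equation of $C$ embeds $(W/\text{torsion})(-C)$ in $R$. If $\rk W>0$, this gives $C^2\geq2\alpha$, that is, $C^2\geq8\delta$. So $\rk W=0$, hence $R=0$, and $W$ is a subsheaf of $T$. The semistability of $T$ on $C$ gives $\phi(W)\leq0$.
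\end{proof}

Now fix an ample class $L$ and a class $\beta$, and consider stability conditions with $\omega=nL$, where $n\to\infty$ and $\delta/n^2\to L^2/2$. We say that an exact functor between two surfaces with such data \emph{nearly preserves phases} if for every $\epsilon>0$ and all $n\gg0$ it takes each $\sP(p)$ into $\sP[p-\epsilon,p+\epsilon]$.

\begin{lemma}\label{distortion}
Tensoring with a fixed vector bundle nearly preserves phases. So do $f^*$ and $f_*$ for a finite morphism $f:Y'\to Y$ of smooth surfaces, where $Y'$ is polarized by $f^*L$.
\end{lemma}

\begin{proof}
For semistable objects, the first inequality of (S2) bounds $|\ch_2^\beta|$ and $n^2|\rk|$ by a constant times $|Z|$. The second inequality and the Hodge index theorem then give
\begin{equation}\label{support}
n^2|\rk E|+n\|\ch_1^\beta E\|\leq c\,|E|
\end{equation}
for all $E$, with $c$ independent of $\beta$ and of $n\gg0$. Along the segment joining two choices of $(\beta,\delta)$ we therefore have $|\dot Z|\leq o(1)|Z|$ on semistable objects. By Bridgeland's deformation theorem \cite[\S\S~6--7]{Br1}, the distance between the two slicings tends to $0$. So the choice of $(\beta,\delta)$ is immaterial, and the lemma holds for line bundles.

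For a vector bundle $V$ we replace one factor of the tensor product by a complex of line bundles, as one does in bounding regularity and coregularity \cite{Banks}. Choose an exact sequence $P_2\to P_1\to P_0\to V\to0$ in which the $P_i$ are sums of line bundles. Since $\Ext^3$ vanishes, $V$ is a direct summand of the complex $P_\bullet$. This gives the lower bound on phases. Dualizing such a complex for $V^\vee$ gives the upper bound.

Next consider $f^*$, using $f^*\beta$ on $Y'$. Fix a small $\epsilon>0$, and take $n$ so large that tensoring with $f_*\sO$ or with the relative canonical bundle moves phases by less than $\epsilon$. Pullback preserves slope semistability, so $f^*$ takes the heart to the heart. By adjunction with $f^*$ and $f^!$,
$$
f_*\sP(\leq1)\subset\sP(\leq1),\qquad f_*\sP(>\epsilon)\subset\sP(>0).
$$
Let $E\in\sP(p)$ with $3\epsilon\leq p\leq1$, and let $R\to f^*E\to Q$ be the triangle with $R\in\sP(>p-2\epsilon)$ and $Q\in\sP(0,p-2\epsilon]$. Since $f_*f^*E=E\otimes f_*\sO$, we get $f_*Q\in\sP[p-\epsilon,1]$. Setting $u=e^{-i\pi(p-\epsilon)}$, we have
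$$
\Ima\bigl(uZ(f_*Q)\bigr)\geq0,\qquad \Ima\bigl(uZ(Q)\bigr)\leq-\sin(\pi\epsilon)\,|Q| .
$$
But $|Z(f_*Q)-Z(Q)|=o(1)|Q|$ by Grothendieck--Riemann--Roch and \eqref{support}. Hence $Q=0$ for $n\gg0$, uniformly in $E$. Thus $f^*\sP(p)\subset\sP(>p-3\epsilon)$ for all $p$, the case $0<p<3\epsilon$ being trivial. The upper bound follows from (S4), and both bounds for $f_*$ follow by adjunction.
\end{proof}

\section{Extensions and Pure Classes}\label{sec:extensions}

If a class of bundles has the property about families in the definition of irreducibility, then so does its closure under direct sums: use powers of the parameter variety. We will take this closure without comment. The purpose of irreducibility is that conditions can be imposed one at a time.

\begin{lemma}\label{uniform}
Let $\sG$ be irreducible. Consider finitely many conditions $h^0(G\otimes T_j)\leq c_j\rk G$, together with strict conditions $h^0(G\otimes T)<c_T\rk G$, where $T$ runs over a bounded set and $c_T$ takes finitely many values. If each condition holds for some $G\in\sG$, then some $G\in\sG$ satisfies all of them.
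\end{lemma}

\begin{proof}
Put the objects $T$ in a family over a scheme $B$ of finite type on which $c_T$ is locally constant. Replace $B$ by the open set where the condition can be satisfied. Finitely many members of $\sG$ then suffice for all the conditions. Let $(G_v)_{v\in V}$ be an irreducible family, of rank $r$, containing multiples of these members. Each condition fails on a proper closed subset of $V$.

Take $G=G_{v_1}\oplus\dots\oplus G_{v_k}$ with $(v_1,\dots,v_k)\in V^k$ general. The first list of conditions holds. A dimension count shows that for every point of $B$ at most $\dim B$ summands violate the corresponding strict condition. Their contribution to $h^0$ is bounded independently of $k$. Each of the other summands contributes at most the largest integer below $c_Tr$. So all the strict conditions hold for $k\gg0$.
\end{proof}

For example, let $\sG$ be pure, and let $T'$ be the part of an object $T$ with phases in $(\half,\frac32]$. Some $G\in\sG$ has $H^i(G\otimes T')=0$ for all $i\neq0$, and also satisfies
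\begin{equation}\label{generic}
h^0(G\otimes T)\leq\rk G\cdot\phi(T').
\end{equation}

We also need the theorem that the noncommutative rank of a space of matrices can be computed both from its shrunk subspaces and from its matrix blow-ups \cite{FR}, \cite{IQS}.

\begin{lemma}\label{ncrank}
Let $\Lambda$ be a vector space of linear maps $V\to V'$ between finite-dimensional spaces, and let $a,b$ be positive integers. If $b\dim\Lambda U\geq a\dim U$ for every subspace $U\subset V$, then for some $d\geq1$ there is an element of $\Lambda\otimes\Hom(\CC^{ad},\CC^{bd})$ that maps $V^{\oplus ad}$ injectively to $V'^{\oplus bd}$.
\end{lemma}

The cited theorem is the case $a=b=1$. The general case follows by applying it to $\Lambda\otimes\Hom(\CC^a,\CC^b)$.

From now on we fix constants $s\in(0,\half)$, $p_\pm$, $\kappa$ and $\epsilon$ by
$$
\tan\pi s=\tfrac1{10},\qquad p_\pm=\half\mp s,\qquad \kappa=\sin\pi s,\qquad \epsilon=\kappa^2/80 .
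$$
Given $(\beta,\delta)$ and a rational ample class $\eta$, we use the stability condition with $\omega=10\eta$, and we put
$$
\phi_\pm=\phi\pm\eta\cdot\ch_1^\beta=\phi_{\beta\pm\eta,\,\delta+\eta^2/2}.
$$
For $N\in\sP(p)$ we have $\phi_\pm(N)=|N|\sin\pi(p-p_\pm)/\cos\pi s$. An irreducible class $\sG_\pm$ of type $(\beta\pm\eta,\delta+\eta^2/2)$ is \emph{approximately pure} if the following hold for every $N\in\sP(p)$:
\begin{enumerate}
\item[(A1)] if $p\notin[p_\pm-\epsilon,\,p_\pm+1+\epsilon]$, then $H^0(G\otimes N)=0$ for some $G\in\sG_\pm$;
\item[(A2)] if $p$ is within $\epsilon$ of $p_\pm$ or of $p_\pm+1$, then $h^0(G\otimes N)\leq10\epsilon|N|\rk G$ for some $G\in\sG_\pm$.
\end{enumerate}
Pure classes of these types are approximately pure, by Lemma~\ref{semicircle}(b) and \eqref{generic}.

For a nef class $D$, write $\mu_D=D\cdot c_1/\rk$. A bundle $G$ is \emph{$(D,w)$-balanced} if its nonzero subsheaves have $\mu_D\leq\mu_D(G)+w$ and its quotients of positive rank have $\mu_D\geq\mu_D(G)-w$.

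\begin{proposition}\label{extension}
Let $\sG_+$ and $\sG_-$ be approximately pure. Suppose that all their members are $(D,w)$-balanced, where
\begin{equation}\label{room}
w+4\eta\cdot D+\half K\cdot D<\sqrt{2\delta D^2}.
\end{equation}
Then the bundles $G$ that occur in exact sequences
$$
0\to G_-\to G\to G_+\to0
$$
with $G_\pm\in\sG_\pm$, $\rk G_+=\rk G_-$ and $\Ext^2(G_+,G_-)=0$ generate, under direct sums, a pure class of type $(\beta,\delta)$.
\end{proposition}

The idea is to compare subspaces of $H^0(G_+\otimes T)$ with subobjects of $T$. It is modeled on the comparison between Kronecker modules and sheaves by which \'Alvarez-C\'onsul and King \cite{AK} proved Faltings' theorem.

\begin{proof}
We first show that every $G_+\in\sG_+$ satisfies
\begin{equation}\label{phase}
G_+^\vee\in\sP(>-\half+2s).
\end{equation}
Let $\eta'=\tan(2\pi s)\,\omega$, which is less than $3\eta$. Every quotient of $G_+^\vee$ of positive rank satisfies
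$$
\frac{D\cdot\ch_1^{\beta-\eta'}}{\rk}\ \geq\ -D\cdot(\eta+\eta'+\half K)-w\ >\ -\sqrt{2\delta D^2}.
$$
By Lemma~\ref{semicircle}(b), the category $\sP(\leq\half+2s)$ equals $\sP_{\beta-\eta',\delta'}(\leq\half)$ for some $\delta'>\delta$. By Lemma~\ref{semicircle}(c), there is no nonzero map from $G_+^\vee[1]$ to an object of this category. This proves \eqref{phase}. It follows from (A1) that for each $G_+$ some $G_-$ has $\Ext^2(G_+,G_-)=0$.

Thus the class in the proposition is nonempty. It has type $(\beta,\delta)$ because $\phi_++\phi_-=2\phi$. To see that it is irreducible, take finitely many extensions, and put multiples of their ends in families of equal rank over irreducible varieties $V_+$ and $V_-$. Choose an affine open set $V\subset V_+\times V_-$ that contains the relevant points and on which $\Ext^2$ vanishes. The module $\Ext^1$ of the two families on $V\times Y$ is finitely generated, and surjects onto $\Ext^1$ of every fiber. A choice of $k$ generators gives the required family over $V\times\CC^k$.

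The hypotheses and the construction are invariant under $G\mapsto G^\vee(K)$, which changes the sign of $\beta$ and exchanges the roles of $\sG_+$ and $\sG_-$. So it is enough to find, for each stable object $T$ of phase $p\leq\half$, an extension $G$ with $H^0(G\otimes T)=0$. If $p<p_+-\epsilon$, this follows from (A1) for the two ends. Otherwise $T$ lies in the abelian category
$$
\sA=\sP(a,a+1],\qquad a=p_--1+\epsilon .
$$

\emph{Choice of $G_+$.} Let $\mathcal W$ be the set of nonzero subobjects of $T$ in $\sA$ whose phases exceed $-\half+2s$. Their phases are at most $\half$. Hence $\phi(W)\leq0$ for $W\in\mathcal W$, and equality forces $W=T$ and $p=\half$. The function $\Ima(e^{-i\pi a}Z)$ is nonnegative on $\sA$, and its value on $W$ is at least $\kappa|W|/2$. So the masses $|W|$ are bounded, and $\mathcal W$ is bounded by (S3).

For $N\in\sP(q)$ with $-\half+2s<q\leq\half$, set
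$$
b(N)=\begin{cases}\phi_+(N)&\text{if }q>p_++\epsilon,\\ 10\epsilon|N|&\text{otherwise.}\end{cases}
$$
By (A1) and (A2), some member of $\sG_+$ has $h^0(G_+\otimes N)\leq b(N)\rk G_+$. In the first case $b(N)+\phi_-(N)=2\phi(N)\leq0$. In the second case $\phi_-(N)\leq-\kappa|N|$, so $b(N)+\phi_-(N)\leq-\kappa|N|/2$. Defining $b(W)$ by summing over Harder--Narasimhan factors, we obtain
\begin{equation}\label{b}
b(W)+\phi_-(W)\leq\tfrac\kappa2\phi(W)\qquad\text{for }W\in\mathcal W.
\end{equation}
By \eqref{b} and Lemma~\ref{uniform} we can fix a bundle $G_+\in\sG_+$, of rank $r_+$, such that
\begin{equation}\label{plus}
\frac{h^0(G_+\otimes W)}{r_+}\leq-\phi_-(W)+\tfrac\kappa4\phi(W)\qquad\text{for all }W\in\mathcal W,
\end{equation}
with strict inequality whenever $\phi(W)<0$.

\emph{Choice of $G_-$.} By (A1) we may restrict attention to the bundles $G_-$ with $\Ext^2(G_+,G_-)=0$ and $H^i(G_-\otimes T)=0$ for $i\neq1$. Write $r_-=\rk G_-$. Through connecting homomorphisms, $\Lambda=\Ext^1(G_+,G_-)$ acts as a space of maps
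$$
H^0(G_+\otimes T)\longrightarrow H^1(G_-\otimes T).
$$

Let $U\subset H^0(G_+\otimes T)=\Hom(G_+^\vee,T)$ be a nonzero subspace. By \eqref{phase}, the evaluation map $G_+^\vee\otimes U\to T$ factors through the part of $G_+^\vee\otimes U$ with phases in $(a,a+1]$. Its image $W$ in $\sA$ belongs to $\mathcal W$. We have $\dim U\leq h^0(G_+\otimes W)$, and there are triangles
$$
R\to G_+^\vee\otimes U\to W,\qquad W\to T\to Q,
$$
with $R\in\sP(>a)$ and $Q\in\sA$. The space $\Lambda U$ is the image of
$$
H^1(G_-\otimes G_+^\vee)\otimes U\longrightarrow H^1(G_-\otimes W)\longrightarrow H^1(G_-\otimes T).
$$

By (A1) we can choose $G_-$, depending on $U$, so that $H^2(G_-\otimes R)=0$ and $G_-\otimes W$ has cohomology only in degree $1$. Then the first map is surjective, and its target has dimension $-r_-\phi_-(W)$.

The kernel of the second map has dimension at most $h^0(G_-\otimes Q)$. Let $Q'\subset Q$ be the part with phases in $[p_--\epsilon,p_-+\epsilon]$. Its preimage in $T$ has phases in $(-\half,\half]$, so $\phi(W)+\phi(Q')\leq0$. Moreover $\phi(Q')\geq\kappa|Q'|/2$. By (A1) and (A2) we can therefore also arrange that
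$$
h^0(G_-\otimes Q)\leq10\epsilon|Q'|\,r_-\leq-\tfrac\kappa4\phi(W)\,r_- .
$$
Together with \eqref{plus}, this gives
\begin{equation}\label{king}
\frac{\dim U}{r_+}\ \leq\ -\phi_-(W)+\tfrac\kappa4\phi(W)\ \leq\ \frac{\dim\Lambda U}{r_-}.
\end{equation}
The first inequality is strict unless $U=H^0(G_+\otimes T)$. Indeed, either $\phi(W)<0$, or $W=T$.

It remains to make $G_-$ independent of $U$. The cones $E_U$ of the maps $G_+^\vee\otimes U\to T$ form a bounded set, and
$$
\dim\Lambda U=-r_-\phi_-(T)-h^1(G_-\otimes E_U).
$$
So the inequality between the outer terms of \eqref{king} is an upper bound for $h^1(G_-\otimes E_U)/r_-$ that depends only on $\dim U$. It can be satisfied for each nonzero $U$, and strictly for all but one. By Lemma~\ref{uniform}, a single $G_-$ satisfies $r_+\dim\Lambda U\geq r_-\dim U$ for all $U$.

Lemma~\ref{ncrank} now provides an extension $G$ of $G_+^{\oplus r_-d}$ by $G_-^{\oplus r_+d}$ whose connecting homomorphism is injective. Since $H^0(G_-\otimes T)=0$, we have $H^0(G\otimes T)=0$.
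\end{proof}

To repeat this construction we must know that the extensions can again be taken to be balanced. This follows from their purity.

\begin{lemma}\label{balanced}
Let $C$ be a smooth connected curve of positive genus with $0<C^2<8\delta$. Every pure class of type $(\beta,\delta)$ contains a pure class whose members are $(C,0)$-balanced.
\end{lemma}

\begin{proof}
The curve $C$ has semistable bundles of every rational slope. Choose one, $T$, with $\phi(T)=0$. By Lemma~\ref{examples}(b), some member $G$ has $H^*(G\otimes T)=0$. This condition is open and is preserved by direct sums, so the members satisfying it form a pure class. For such a $G$, every subsheaf $F\subset G|_C$ has $\chi(F\otimes T)\leq0$. Thus $G|_C$ is semistable, and $G$ is $(C,0)$-balanced.
\end{proof}

\section{Pure Classes for Large $\delta$}\label{sec:large}

On an abelian surface, the Fourier--Mukai transform reduces the existence of pure classes to Faltings' theorem.

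\begin{proposition}\label{abelian}
Let $A$ be an abelian surface of Picard number one, and let $\omega$ be a rational ample class. There is a pure class of type $(-\omega,\omega^2/2)$ on $A$.
\end{proposition}

\begin{proof}
Let $\Phi:D^b(A)\to D^b(\hat A)$ be Mukai's equivalence \cite{Mu}, and let $\Phi^t$ be the functor in the other direction with the same kernel. Then
$$
H^*(\Phi^tM\otimes T)=H^*(M\otimes\Phi T).
$$
We have $\phi(T)=\chi(T)-\omega\cdot c_1(T)=\psi(\Phi T)$, where $\psi=\rk+D\cdot c_1$ for a rational ample class $D$ on $\hat A$.

The objects $\Phi^{-1}\sO_z$ are the shifts $P[2]$ of the numerically trivial line bundles. They have phase $\frac32$ by Lemma~\ref{examples}(a) and (S4). They are stable, since points are stable for every numerical stability condition on an abelian variety \cite[Theorem 1.1]{FLZ}. Bridgeland's description of the stability conditions for which all points are stable of the same phase \cite[\S\S~10, 15]{Br2} now identifies $\Phi\sP(\half,\frac32]$. It is generated under extensions by the torsion sheaves, the slope semistable sheaves $V$ with $\psi(V)>0$, and the shifts $V[1]$ of the slope semistable sheaves with $\psi(V)\leq0$.

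Consider the semistable one-dimensional sheaves $M$ on $\hat A$ with $c_1(M)\equiv kD$ and $\chi(M)=k$ for some $k>0$. They satisfy $\chi(M\otimes V)=k\psi(V)$. For each sufficiently divisible $k$ they are parametrized by an irreducible open subset of a Quot scheme \cite[\S\S~3--4]{KLS}.

Let $\sG$ consist of the $\Phi^tM$ for those $M$ that satisfy the open condition $H^1(M\otimes P)=0$ for all $P\in\operatorname{Pic}^0\hat A$. These are vector bundles of rank $k$. A general line bundle with $\chi=k\geq2$ on a smooth curve of class $kD$ satisfies the condition, because the special line bundles have codimension at least $k+1>2$. So $\sG$ is an irreducible class of the required type.

For purity it suffices to find, for each generator $E$ listed above, a semistable $M$ with $H^i(M\otimes E)=0$ for all $i\neq0$. Indeed, a general deformation of a multiple of $M$ then gives a member of $\sG$ with the same vanishing. We take $M$ to be a bundle on a general smooth curve $\Sigma$ of high degree. If $E$ is a torsion sheaf, any such $M$ will do.

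If $V$ is slope semistable, then $V|_\Sigma$ is a semistable bundle \cite{MR}. By Faltings' theorem \cite{Fa} there is a nonzero bundle $M_0$ on $\Sigma$ with $H^*(M_0\otimes V)=0$. We reach the required slope by passing to a bundle $M$ of the same rank that contains a multiple of $M_0$, if $\psi(V)>0$, or is contained in it, if $\psi(V)\leq0$. Then $H^1(M\otimes V)=0$ in the first case, and $H^0(M\otimes V)=0$ in the second. A general deformation of $M$ on $\Sigma$ is semistable and has the same vanishing.
\end{proof}

We pass from $A$ to an arbitrary surface through $\PP^2$. Li \cite{Li} uses an abelian cover of projective space in a similar way to construct stability conditions.

\begin{proposition}\label{large}
For every $Y$ and $\beta$ there is a pure class of type $(\beta,\delta)$ for all sufficiently large rational $\delta$.
\end{proposition}

\begin{proof}
Choose finite morphisms $f:Y\to\PP^2$ and $g:A\to\PP^2$, with $A$ as in Proposition~\ref{abelian}. Put $L=f^*\sO(1)$ and $\Theta=g^*\sO(1)$. Let $B$ be a sum of line bundles on $Y$ with $c_1(B)/\rk B\equiv\beta+\half(K+3L)$, and set
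$$
\Psi T=g^*f_*(B\otimes T),\qquad \nu=\Theta^2\rk B .
$$
By Grothendieck--Riemann--Roch there is a rational number $\gamma$ such that
$$
\ch f_*(B\otimes T)=\rk B\cdot f_*\bigl(\ch T\cdot(e^\beta+\gamma[\mathrm{pt}])\bigr).
$$

Let $u>0$ be the solution of $1/u-u=1/5$. For large $\delta$ define
$$
\rho=\frac{\delta+\gamma}{L^2},\qquad k=\lfloor u\sqrt{2\rho}\rfloor,\qquad x=\frac\rho k-\frac k2,\qquad n=10x .
$$
Then $n/\sqrt{2\rho}\to1$ as $\delta\to\infty$. On $Y$ we use the data $(\beta,\delta)$ and $\eta=xL$. On $A$ we use the data $(0,\rho\Theta^2)$ and $\eta=x\Theta$. The central charges satisfy $Z(\Psi T)=\nu Z(T)$. By Lemma~\ref{distortion}, $\Psi$ moves phases by at most $\epsilon$ once $\delta$ is large.

On $A$ the functions $\phi_\pm$ belong to the types
$$
\bigl(\pm x\Theta,\ \half(k+x)^2\Theta^2\bigr).
$$
Proposition~\ref{abelian} with $\omega=(k+x)\Theta$, followed by a twist by $k\Theta$, gives a pure class for the minus sign. Duality gives one for the plus sign. By Lemma~\ref{balanced}, applied to a fixed smooth curve in $|\Theta|$, we may assume that all their members $F$ are slope semistable.

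Let $\sG_\pm$ consist of the corresponding bundles $G=B\otimes f^*g_*F$ on $Y$. They satisfy
$$
\rk G=\nu\rk F,\qquad H^*(G\otimes T)=H^*(F\otimes\Psi T).
$$
So $\sG_\pm$ is irreducible of type $(\beta\pm\eta,\delta+\eta^2/2)$, and (A1) holds. In the situation of (A2), the phases of $\Psi N$ are within $2\epsilon$ of $p_\pm$ or of $p_\pm+1$, and $|\Psi N|\leq\nu|N|/\cos\pi\epsilon$. By \eqref{generic}, some $G$ satisfies
$$
\frac{h^0(G\otimes N)}{\rk G}\leq\frac{\sin2\pi\epsilon}{\cos\pi s\,\cos\pi\epsilon}|N|\leq10\epsilon|N| .
$$
Thus $\sG_+$ and $\sG_-$ are approximately pure.

A nonzero semistable subsheaf $E$ of $g_*F$ gives a nonzero map $g^*E\to F$, and a semistable quotient $E$ gives a nonzero map $F\to g^!E=g^*E(3\Theta)$. Hence the Harder--Narasimhan slopes of $g_*F$ lie in an interval of length $3$. It follows that the members of $\sG_\pm$ are $(L,w)$-balanced, with $w$ independent of $\delta$.

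For $D=L$, the left side of \eqref{room} is $\frac25nL^2+O(1)$, and the right side is asymptotic to $nL^2$. So Proposition~\ref{extension} applies for large $\delta$.
\end{proof}

\section{Proof of Theorem~\ref{pure}}\label{sec:proof}

The hypothesis says that $C^2<8\delta$ and $\half K\cdot C<\sqrt{2\delta C^2}$. Choose a rational ample class $\eta$ so small that
$$
4\eta\cdot C+\half K\cdot C<\sqrt{2\delta C^2},
$$
and put $\delta_j=\delta+j\eta^2/2$. We claim that there is a pure class of type $(\beta+i\eta,\delta_j)$ for all integers $i$ and all $j\geq0$.

The classes $\beta+i\eta$ take only finitely many values modulo line bundles, and twisting by a line bundle preserves purity. So Proposition~\ref{large} proves the claim for $j\gg0$.

Suppose that the claim holds for $j+1$. By Lemma~\ref{balanced} there are pure classes of the two types $(\beta+i\eta\pm\eta,\delta_{j+1})$ whose members are $(C,0)$-balanced. The inequality \eqref{room} holds for $\delta_j$, with $D=C$ and $w=0$. Proposition~\ref{extension} gives a pure class of type $(\beta+i\eta,\delta_j)$. The claim follows by descending induction, and the case $i=j=0$ is the theorem. \qed

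\section{Ulrich Sheaves and Supernatural Bundles}\label{sec:ulrich}

\begin{corollary}\label{acyclic}
Let $C\subset Y$ be as in Theorem~\ref{pure}, and let $H$ be a nef divisor with
$$
H^2>\frac{\max\{C^2,\ K\cdot C\}^2}{C^2}.
$$
Then there is a nonzero vector bundle $G$ on $Y$ with $H^*(G)=H^*(G(-H))=0$.
\end{corollary}

\begin{proof}
Take $\beta=H/2$ and $\delta=H^2/8$. By Lemma~\ref{examples}(a), $\sO\in\sP_{\beta,\delta}(\half)$. Twisting gives $\sO(H)\in\sP_{-\beta,\delta}(\half)$, so $\sO(-H)[1]\in\sP_{\beta,\delta}(\half)$ by (S4). The pure class of Theorem~\ref{pure} contains a bundle whose tensor product with $\sO\oplus\sO(-H)[1]$ is acyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ulrich}]
Choose a smooth surface $Y$ with birational morphisms $f:Y\to X$ and $Y\to S$, and let $H=f^*\sO(1)$. The pullback $C$ of a general member of $|mK_S|$ is a smooth connected curve with $C^2=m^2K_S^2$ and $K_Y\cdot C=mK_S^2$. Since $H^2=\deg X>C^2$, Corollary~\ref{acyclic} provides a bundle $G$.

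Let $\pi:X\to\PP^2$ be a finite linear projection, and put $E=R(\pi f)_*G(H)$. Both $E(-1)$ and $E(-2)$ are acyclic. By Beilinson's theorem, $E$ is a direct sum of shifts of $\sO_{\PP^2}$. In particular $\pi_*f_*G(H)=\mathcal H^0(E)$ is trivial, and it has positive rank. So $f_*G(H)$ is an Ulrich sheaf on $X$.

Finally, $|4K_S|$ is always base point free \cite{Bo}, and $|2K_S|$ is base point free if $K_S^2\geq5$ \cite{Re}.
\end{proof}

On a smooth surface an Ulrich sheaf is locally free. For every $X$ as in Theorem~\ref{ulrich}, a power of the Chow form is the determinant of a matrix of linear forms in the Pl\"ucker coordinates, and the homogeneous coordinate ring has a graded maximal Cohen--Macaulay module \cite{ESW}. Such modules need not exist in general \cite{An2}. Moreover, the cone of cohomology tables of coherent sheaves on $X$ is the same as that of $\PP^2$ \cite{ICM}.

\begin{corollary}
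On a smooth surface $X$ of general type, only finitely many numerical classes contain a very ample divisor with no Ulrich bundle.
\end{corollary}

\begin{proof}
For such a divisor $H$, Theorem~\ref{ulrich} bounds $H^2$. This bounds the genus of a hyperplane section, and hence $K_X\cdot H$. Since $K_X$ is the sum of an ample and an effective rational divisor, $H$ has bounded degree with respect to a fixed ample class. There are only finitely many integral nef classes of bounded degree.
\end{proof}

We also obtain an effective version, in higher rank, of the theorem of Coskun and Huizenga. Recall that a bundle on a polarized surface is \emph{supernatural} if each twist has at most one nonzero cohomology group and its Hilbert polynomial has two distinct integral roots.

\begin{corollary}\label{supernatural}
Let $H$ be very ample on a smooth surface $X$ of positive sectional genus. For every integer
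$$
m>\max\{1,\ K_X\cdot H/H^2\}
$$
there is an Ulrich bundle on $(X,mH)$, and a supernatural bundle on $(X,H)$ with roots $0$ and $-m$.
\end{corollary}

\begin{proof}
Apply Cor.~\ref{acyclic} to the divisor $mH$ and a smooth curve $C\in|H|$. As in the preceding proof of Theorem~\ref{ulrich}, $G(mH)$ is Ulrich for $mH$. We have $H^0(G(tH))=0$ for $t\leq0$ and $H^2(G(tH))=0$ for $t\geq-m$. Thus $G$ is $1$-regular, and $H^1(G(tH))=0$ for $t\geq0$. By duality the same holds for $t\leq-m$.
\end{proof}

Eisenbud and Schreyer have asked for the cone of cohomology tables on Anghel's surfaces; see \cite{AC}. Anghel and Chindea show there that a supernatural bundle with roots $0$ and $-m$ can exist only if $m^2H^2\geq K_X^2-8\chi(\sO_X)$. Corollary~\ref{supernatural} shows that on every such surface all but finitely many supernatural rays, up to twist, do occur.

Our construction gives no useful bound on the rank. It also does not decide existence in general for the degrees between $K^2-8\chi$ and the bound of Theorem~\ref{ulrich}. The factor $m^2$ in that bound comes only from Lemma~\ref{balanced}, which needs a curve in $|mK_S|$. We do not know whether $\deg X>K_S^2$ is always sufficient.

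\begin{thebibliography}{99}

\bibitem{AK} L. \'Alvarez-C\'onsul and A. King, A functorial construction of moduli of sheaves, Invent. Math. 168 (2007).

\bibitem{An1} C. Anghel, Smooth counterexamples to the Eisenbud--Schreyer--Weyman Ulrich existence problem, arXiv:2609.02718.

\bibitem{An2} C. Anghel, Polarized varieties without arithmetically Cohen--Macaulay bundles and section rings without graded maximal Cohen--Macaulay modules in characteristic zero, arXiv:2609.15589.

\bibitem{AC} C. Anghel and F. Chindea, Boij--S\"oderberg and Harder--Narasimhan polygons of vector bundles on projective space, arXiv:2611.15790.

\bibitem{AB} D. Arcara and A. Bertram, Bridgeland-stable moduli spaces for $K$-trivial surfaces, J. Eur. Math. Soc. 15 (2013).

\bibitem{Bo} E. Bombieri, Canonical models of surfaces of general type, Publ. Math. IH\'ES 42 (1973).

\bibitem{Br1} T. Bridgeland, Stability conditions on triangulated categories, Ann. of Math. 166 (2007).

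\bibitem{Br2} T. Bridgeland, Stability conditions on K3 surfaces, Duke Math. J. 141 (2008).

\bibitem{Cas} G. Casnati, Special Ulrich bundles on regular surfaces with non-negative Kodaira dimension, Manuscripta Math. 167 (2022).

\bibitem{CH} I. Coskun and J. Huizenga, Brill--Noether problems, Ulrich bundles and the cohomology of moduli spaces of sheaves, Mat. Contemp. 47 (2020).

\bibitem{CHW} I. Coskun, J. Huizenga and M. Woolf, The effective cone of the moduli space of sheaves on the plane, J. Eur. Math. Soc. 19 (2017).

\bibitem{ICM} D. Eisenbud and F.-O. Schreyer, Betti numbers of syzygies and cohomology of coherent sheaves, Proceedings of the ICM, Hyderabad, 2010.

\bibitem{Banks} D. Eisenbud and F.-O. Schreyer, The banks of the cohomology river, Kyoto J. Math. 53 (2013).

\bibitem{ESW} D. Eisenbud and F.-O. Schreyer, with an appendix by J. Weyman, Resultants and Chow forms via exterior syzygies, J. Amer. Math. Soc. 16 (2003).

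\bibitem{Fa} G. Faltings, Stable $G$-bundles and projective connections, J. Algebraic Geom. 2 (1993).

\bibitem{FR} M. Fortin and C. Reutenauer, Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank, S\'em. Lothar. Combin. 52 (2004).

\bibitem{FLZ} L. Fu, C. Li and X. Zhao, Stability manifolds of varieties with finite Albanese morphisms, Trans. Amer. Math. Soc. 375 (2022).

\bibitem{HUB} J. Herzog, B. Ulrich and J. Backelin, Linear maximal Cohen--Macaulay modules over strict complete intersections, J. Pure Appl. Algebra 71 (1991).

\bibitem{IQS} G. Ivanyos, Y. Qiao and K. V. Subrahmanyam, Non-commutative Edmonds' problem and matrix semi-invariants, Comput. Complexity 26 (2017).

\bibitem{KLS} D. Kaledin, M. Lehn and C. Sorger, Singular symplectic moduli spaces, Invent. Math. 164 (2006).

\bibitem{LR} M. Lahoz and A. Rojas, Chern degree functions, Commun. Contemp. Math. 25 (2023).

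\bibitem{Li} C. Li, Existence of stability conditions on every projective manifold, preprint, 2026.

\bibitem{MS} E. Macr\`i and B. Schmidt, Lectures on Bridgeland stability, in Moduli of Curves, Lect. Notes Unione Mat. Ital. 21, Springer, 2017.

\bibitem{Ma} C. Martinez, Duality, Bridgeland wall-crossing and flips of secant varieties, Internat. J. Math. 28 (2017).

\bibitem{MR} V. B. Mehta and A. Ramanathan, Semistable sheaves on projective varieties and their restriction to curves, Math. Ann. 258 (1982).

\bibitem{Mu} S. Mukai, Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves, Nagoya Math. J. 81 (1981).

\bibitem{Pine} J. Pine, Existence of Ulrich bundles on polarized surfaces and weakly Ulrich bundles on polarized varieties in positive characteristic, arXiv:2610.28456.

\bibitem{Re} I. Reider, Vector bundles of rank 2 and linear systems on algebraic surfaces, Ann. of Math. 127 (1988).

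\bibitem{Toda} Y. Toda, Moduli stacks and invariants of semistable objects on K3 surfaces, Adv. Math. 217 (2008).

\end{thebibliography}

\end{document}
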